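# Sharp convergence rates for flux-mortar mixed finite element methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boon, Gläser, Helmig and Yotov introduced two flux-mortar methods for Darcy flow on non-matching grids, with error estimates that lose half an order. We determine the exact worst-case velocity error of both methods, for all polynomial degrees and all ratios of subdomain to mortar mesh size. In particular, the method for which the loss was considered inevitable converges at the optimal order on suitably coarse mortar grids. On grids of comparable size the velocity loss is real, but the pressure converges optimally. Finally, a local correction of the flux projection removes both the loss and the mortar compatibility condition.

## 1. The methods and the known results

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a Lipschitz polytope, and let $K$ be bounded, symmetric and uniformly positive definite. Consider
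$$u=-K\nabla p,\quad \operatorname{div}u=f\ \text{ in }\Omega,\qquad p=0\ \text{ on }\partial\Omega .$$
Fix a decomposition into Lipschitz polytopes $\Omega_i$, whose skeleton $\Gamma$ is a union of flat interfaces $\gamma$. Each $\gamma$ has two sides $s=1,2$ and a unit normal $\nu$ pointing from side 1 to side 2. Put $\lambda=u\cdot\nu$. Divergences and Sobolev norms are taken piecewise, over the $\Omega_i$ or the $\gamma$. Constants in $\lesssim$ and $\asymp$ are independent of the solution and of the mesh sizes $h,H\le1$.

**Subdomain spaces.** Each $\Omega_i$ has a shape-regular affine mesh of size at most $h$, in which its interfaces are unions of faces. It carries a Raviart–Thomas (RT) or Brezzi–Douglas–Marini pair $V_{h,i}\times W_{h,i}$ with normal traces of degree $k$. Let $\Pi_W$ be the $L^2$ projection onto $W_h=\bigoplus W_{h,i}$. On $\gamma$, let $X_s$ be the space of normal traces from side $s$, and $Q_s$ the $L^2$ projection onto $X_s$.

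**Mortar spaces.** Each $\gamma$ has a quasi-uniform, shape-regular affine mesh of size $H$. It carries a space $\Lambda\subset H^{r+1}(\gamma)$ of piecewise polynomials of degree $m$ containing the constants, where $-1\le r\le m-1$. The $L^2$ projection $P$ onto $\Lambda$ satisfies $\|w-Pw\|\lesssim H^t\|w\|_t$ for $0\le t\le m+1$. The discontinuous and continuous mortars of [1] are the cases $r=-1$ and $r=0$. Larger $r$ covers $C^r$ splines.

**The methods.** Given linear *transfers* $T_s:\Lambda\to X_s$, let $V_h$ consist of the fields $v\in\bigoplus V_{h,i}$ such that on every $\gamma$
$$v_1\cdot\nu=T_1\mu,\qquad v_2\cdot\nu=T_2\mu\qquad\text{for some }\mu\in\Lambda .$$
We call $\mu$ the mortar of $v$. With $a(u,v)=(K^{-1}u,v)$, the method seeks $(u_h,p_h)\in V_h\times W_h$ such that
$$a(u_h,v)=(p_h,\operatorname{div}v)\quad\forall v\in V_h,\qquad \operatorname{div}u_h=\Pi_Wf. \tag{1}$$
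The mortar of $u_h$ is $\lambda_h$. The two choices in [1] are:

- $(\flat)$: $T_s=Q_s$.
- $(\sharp)$: $(T_1\mu,T_2\mu)$ is the $L^2$ projection of $(\mu,\mu)$ onto $\{(\xi_1,\xi_2)\in X_1\times X_2:\ \xi_1-\xi_2\perp\Lambda\}$.

For each, [1] assumes the *mortar condition*
$$\|\mu\|_\gamma\lesssim\|T_1\mu\|_\gamma+\|T_2\mu\|_\gamma\qquad\forall\mu\in\Lambda. \tag{M}$$

**Known results.** Up to the best-approximation errors $\|f-\Pi_Wf\|$ and $\|p-\Pi_Wp\|$, the broken $H(\operatorname{div})\times L^2$ error is
$$\mathcal E=\|u-u_h\|+\|\Pi_Wp-p_h\|.$$
The main estimates of [1], Theorems 5.5 and 5.4, give
$$\mathcal E^\flat\lesssim h^{k+1}\|u\|_{k+1}+H^{m+1}\|\lambda\|_{m+1,\Gamma}+h^{k+\frac12}\|p\|_{k+1,\Gamma}, \tag{2}$$
$$\mathcal E^\sharp\lesssim h^{k+1}\big(\|u\|_{k+1}+\|\lambda\|_{k+1,\Gamma}\big)+H^{m+1}\|\lambda\|_{m+1,\Gamma}+H^{m+\frac12}\|p\|_{m+1,\Gamma}. \tag{3}$$
Both use only the $\flat$ version of (M). The loss in (2) is called inevitable in [1, §5.2.3], although the experiments there show about first order for $k=0$. The sequel [2] extends the framework to multipoint fluxes under the same mortar conditions. I know of no sharper estimates for (1), and of no lower bounds.

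Among related methods, the pressure-mortar method has error $O(h^{k+1}+H^{m+1/2})$ under a mortar condition [3, 4]. For the multiscale hybrid-mixed method, which does not project the interface flux, an extra half order in the flux approximation was proved in [5]. The term $H^{m+3/2}$ below is the analogue of that gain.

## 2. New results

Put
$$\varepsilon=h/H,\qquad \sigma=\min\{k+1,\ r+\tfrac32\},\qquad \rho=\min\{k+1,\ r+2\},$$
and define
$$B^\flat=h^{k+1}\|u\|_{k+1}+H^{m+\frac32}\|\lambda\|_{m+1,\Gamma}+h^{k+\frac12}\min\big\{\varepsilon^{\sigma+\frac12}\|p\|_{k+1,\Gamma},\ \varepsilon^{\rho+\frac12}\|p\|_{k+2,\Gamma}\big\},$$
$$B^\sharp=h^{k+1}\big(\|u\|_{k+1}+H^{\frac12}\|\lambda\|_{k+1,\Gamma}\big)+H^{m+\frac32}\|\lambda\|_{m+1,\Gamma}+H^{m+\frac12}\varepsilon^{2\sigma}\|p\|_{m+1,\Gamma}.$$

**Theorem 1 (upper bounds).** Assume (M) and $h\lesssim H$. For either method, with the corresponding $B$,
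$$\mathcal E+H^{1/2}\|\lambda-\lambda_h\|_\Gamma\lesssim B. \tag{4}$$
Suppose also that for some $t>\frac12$, the Darcy solution $(z,\phi)$ with arbitrary source $\theta\in L^2(\Omega)$ satisfies $\|z\|_t+\|\phi\|_{1+t}\lesssim\|\theta\|$. Then
$$\|\Pi_Wp-p_h\|\lesssim H^{1/2}B+h\|f-\Pi_Wf\|. \tag{5}$$

Estimate (4) improves (2) and (3) under the same regularity. For quasi-uniform meshes, $h\lesssim H$ follows from (M) by counting dimensions. Both versions of (M) hold automatically when $\varepsilon$ is small (Lemma 5). The hypothesis for (5) needs no convexity: for constant $K$ it holds on every Lipschitz polytope [9].

For smooth solutions, $B\lesssim R$, where
$$R^\flat=h^{k+1}+H^{m+\frac32}+h^{k+\frac12}\Big(\frac hH\Big)^{\rho+\frac12},\qquad R^\sharp=h^{k+1}+H^{m+\frac32}+H^{m+\frac12}\Big(\frac hH\Big)^{2\sigma}.$$

**Theorem 2 (these rates are exact).** Fix $k,m,r$ and one of the two methods. Let $\Omega=(-1,1)\times(0,1)$ be split at $x=0$, let $K=I$, and use rectangular RT elements. There is a fixed $C^\infty$ solution with the following property. For all sufficiently small $H$ and all $h\le H$, there are quasi-uniform subdomain and mortar meshes of sizes $\asymp h$ and $\asymp H$, satisfying (M) uniformly, on which
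$$\|u-u_h\|\gtrsim R .$$

The two theorems have the following consequences. Negative statements refer to the worst case over meshes.

1. With $H=h^\alpha$, $0<\alpha\le1$, the unmodified $\flat$ method has the optimal velocity order $k+1$ **if and only if**
$$\frac{2k+2}{2m+3}\le\alpha\le\frac{2\rho}{2\rho+1}.$$
2. If $H\asymp h$ and $m=k$, the velocity order of both methods is exactly $k+\frac12$. Nevertheless, (5) gives $\|p-p_h\|=O(h^{k+1})$ for RT elements.
3. If $m=k$, the $\flat$ method can be optimal and the $\sharp$ method cannot. The best velocity orders over all choices of $H$ are:

| Spaces | From (2), (3) | Exact, $\flat$ | Exact, $\sharp$ |
|---|---|---|---|
| $k=m=0$ | $1/2$ | $1$, at $H=h^{2/3}$ | $3/4$ |
| $k=m=1$, continuous mortars | $3/2$ | $2$, at $H=h^{4/5}$ | $15/8$ |
| $k=m$, $r=k-1$ | $k+\frac12$ | $k+1$ | $k+1-\frac1{4k+4}$ |

So optimal equal-order convergence at $H\asymp h$ requires a different transfer.

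**Theorem 3 (no loss and no mortar condition).** Suppose the subdomain faces on $\Gamma$ have diameter $\asymp h$, and $h$ is small. With the local transfer $T^\natural_s$ of Section 6, problem (1) has a unique solution $(u_h,p_h)$, and
$$\mathcal E^\natural\lesssim h^{k+1}\big(\|u\|_{k+1}+\|p\|_{k+\frac32,\Gamma}\big)+(H+h)^{\frac12}H^{m+1}\|\lambda\|_{m+1,\Gamma}.$$
Neither (M) nor any relation between $h$ and $H$ is needed. In particular, the order is $k+1$ whenever $m\ge k$ and $H\lesssim h$.

## 3. Preliminaries

We use four standard facts.

**(F1)** Let $z\in H^{1/2}(\Omega_i)^n$ have $L^2$ divergence and $L^2$ normal trace. The canonical interpolant $\Pi$ satisfies $\operatorname{div}\Pi z=\Pi_W\operatorname{div}z$ and $(\Pi z)_s\cdot\nu=Q_s(z\cdot\nu)$. Moreover [6, 7],
$$\|z-\Pi z\|\lesssim h^{1/2}\|z\|_{1/2}+h\|\operatorname{div}z\|,\qquad \|z-\Pi z\|\lesssim h^{k+1}\|z\|_{k+1}.$$

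**(F2)** A harmonic function $\phi$ on $\Omega_i$ with Neumann data $\psi\in L^2(\partial\Omega_i)$ satisfies $\|\nabla\phi\|_{1/2}\lesssim\|\psi\|$ [8].

**(F3)** On each face $F$, $\|w-Q_sw\|_F\lesssim h^j|w|_{j,F}$ for $j=0,\dots,k+1$.

**(F4)** Let $E$ be a shape-regular element of diameter $\asymp H$, and let $E_d$ be the set of its points within distance $d$ of $\partial E$. The trace inequality and scaling give
$$\|w\|_{E_d}^2\lesssim (d/H)\big(\|w\|_E^2+H^2|w|_{1,E}^2\big).$$

Interface estimates are proved on one $\gamma$ and then summed. Write $[T\mu]=T_1\mu-T_2\mu$ and
$$\omega(w)=\|w-Q_1w\|+\|w-Q_2w\|,\qquad N(\psi)=\sup_{w\text{ nonconstant}}\frac{|(\psi,w)_\gamma|}{|w|_{1/2,\gamma}}+h^{1/2}\|\psi\|_\gamma .$$
Note that $N(\psi)$ is finite only if $\psi$ has mean zero. The elementwise trace inequality and polynomial approximation give
$$\omega(\lambda)\lesssim h^{k+1/2}\|u\|_{k+1}. \tag{6}$$

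**Lemma 1.**

(a) If $\psi\perp X_s$, then $N(\psi)\lesssim h^{1/2}\|\psi\|$. If $\psi\perp\Lambda$, then $N(\psi)\lesssim(H+h)^{1/2}\|\psi\|$. For every $\psi$, $N(Q_s\psi)\lesssim N(\psi)$.

(b) Given mean-zero $\psi_s\in X_s$ on each side of each interface, there is a divergence-free $v\in\bigoplus V_{h,i}$ with $v_s\cdot\nu=\psi_s$ and $\|v\|\lesssim\sum_{\gamma,s}N(\psi_s)$.

*Proof.* (a) Subtract $Q_sw$ or $Pw$ from $w$ and use the approximation estimate of order $\frac12$. Both projections reproduce constants, so only the seminorm of $w$ enters. For the last claim, apply the first to $\psi-Q_s\psi$.

(b) On each $\Omega_i$, let $\phi$ be harmonic with $\nabla\phi\cdot\nu=\psi_s$ on its interfaces and zero Neumann data elsewhere. Green's formula and the trace theorem give $\|\nabla\phi\|^2\lesssim\sum N(\psi_s)\|\nabla\phi\|$. Take $v=\Pi\nabla\phi$. By (F1) and (F2), $\|v\|\lesssim\|\nabla\phi\|+h^{1/2}\sum\|\psi_s\|$. ∎

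The $\sharp$ version of (M) implies the $\flat$ version, because $\sharp$ projects onto a subspace of $X_1\times X_2$.

**Lemma 2.** Assume the $\flat$ version of (M) and $h\lesssim H$. The $\sharp$ transfer has the form
$$T_1\mu=Q_1(\mu-\chi),\qquad T_2\mu=Q_2(\mu+\chi),\qquad\chi\in\Lambda,$$
where $\|\chi\|+\|[T\mu]\|\lesssim\omega(\mu)$ and $N(\chi)\lesssim H^{1/2}\omega(\mu)$.

*Proof.* By (M), $P(Q_1+Q_2)$ is uniformly positive definite on $\Lambda$. Define $\chi$ by $P(Q_1+Q_2)\chi=P(Q_1-Q_2)\mu$. The displayed pair then satisfies $[T\mu]\perp\Lambda$. Its difference from $(\mu,\mu)$, tested with an admissible pair $(\xi_1,\xi_2)$, equals $\pm(\chi,\xi_1-\xi_2)=0$. So it is the required projection.

The $L^2$ bounds follow from $\|(Q_1-Q_2)\mu\|\le\omega(\mu)$. For the last bound, apply Lemma 1(a) to each term of
$$2\chi=(I-Q_1)(\chi-\mu)+(I-Q_2)(\chi+\mu)-[T\mu].\qquad∎$$

Thus
$$N\big((T_s-Q_s)\mu\big)\lesssim\tau^{1/2}\omega(\mu), \tag{7}$$
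with $\tau=0$ for $\flat$ and $\tau=H$ for $\sharp$.

**Lemma 3.** Suppose a transfer satisfies (7) with $\tau\lesssim H+h$. Let $z\in H(\operatorname{div},\Omega)$ be piecewise $H^t$, $t>\frac12$, and put $\zeta=z\cdot\nu$. There is $z_I\in V_h$ with mortar $P\zeta$ such that $\operatorname{div}z_I=\Pi_W\operatorname{div}z$ and
$$\|z_I-\Pi z\|\lesssim(H+h)^{1/2}\|\zeta-P\zeta\|+\tau^{1/2}\omega(\zeta).$$
Moreover, (1) has a unique solution.

*Proof.* Add to $\Pi z$ the lifting from Lemma 1(b) of
$$T_sP\zeta-Q_s\zeta=Q_s(P\zeta-\zeta)+(T_s-Q_s)P\zeta .$$
The bound follows from Lemma 1(a), (7), and $\omega(P\zeta)\le\omega(\zeta)+2\|\zeta-P\zeta\|$.

Every $\theta\in W_h$ is the divergence of some $z\in H^1(\Omega)^n$ with $\|z\|_1\lesssim\|\theta\|$. For this $z$,
$$\operatorname{div}z_I=\theta,\qquad\|z_I\|+\|P\zeta\|_\Gamma\lesssim\|\theta\|. \tag{8}$$
Hence $\operatorname{div}V_h=W_h$, which gives unique solvability. ∎

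The next lemma replaces the factor $h^{-1/2}$ of the discrete trace inequality by $H^{-1/2}$.

**Lemma 4.** Let $v\in\bigoplus V_{h,i}$ be divergence-free, and let $\mu$ be a piecewise polynomial of bounded degree on the mortar mesh. For $0<\delta\le1$,
$$|(v_s\cdot\nu,\mu)_\gamma|\lesssim\big(\delta^{1/2}\|v_s\cdot\nu\|_\gamma+(\delta H)^{-1/2}\|v\|\big)\|\mu\|_\gamma. \tag{9}$$
Consequently, for $\flat$ or $\sharp$ under (M), every divergence-free $v\in V_h$ with mortar $\mu$ satisfies $\|\mu\|_\Gamma\lesssim H^{-1/2}\|v\|$.

*Proof.* On each mortar element $E$ put $b=\min\{1,\operatorname{dist}(\cdot,\partial E)/(\delta H)\}$. By (F4) and the inverse inequality, $\|(1-b)\mu\|\lesssim\delta^{1/2}\|\mu\|$.

The function $b\mu$ lies in $H^1_0(\gamma)$, with $\|b\mu\|\le\|\mu\|$ and $\|b\mu\|_1\lesssim(\delta H)^{-1}\|\mu\|$. By interpolation, its zero extension has $H^{1/2}(\partial\Omega_i)$ norm $\lesssim(\delta H)^{-1/2}\|\mu\|$. Splitting $\mu=(1-b)\mu+b\mu$ and using the normal trace theorem gives (9).

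For both methods, $(T_1\mu,T_2\mu)$ is an orthogonal projection of $(\mu,\mu)$. So (M) and (9) give
$$\|\mu\|^2\lesssim\sum_s\|T_s\mu\|^2=\sum_s(T_s\mu,\mu)\lesssim\delta^{1/2}\|\mu\|^2+(\delta H)^{-1/2}\|v\|\,\|\mu\|.$$
Fix $\delta$ small and absorb the first term. ∎

Next we measure how well the subdomain grids resolve mortar functions. Put
$$\|w\|_*^2=\sum_E\sum_{j\le m+1}H^{2j}|w|_{j,E}^2,$$
where $E$ runs over the mortar elements. Let $S_s$ be the union of the side-$s$ faces not contained in a single mortar element.

**Lemma 5.** Let $h\lesssim H$ and $w\in H^{r+1}(\gamma)$. Then $\omega(w)\lesssim\varepsilon^\sigma\|w\|_*$. If $r<k$, then more precisely
$$\|w-Q_sw\|_{\gamma\setminus S_s}\lesssim\varepsilon^{r+2}\|w\|_*,\qquad\|w-Q_sw\|_{S_s}\lesssim\varepsilon^{r+3/2}\|w\|_*. \tag{10}$$
In particular,
$$\omega(\mu)\lesssim\varepsilon^\sigma\|\mu\|\quad(\mu\in\Lambda),\qquad\omega(p-Pp)\lesssim\varepsilon^\sigma H^{m+1}\|p\|_{m+1,\gamma}. \tag{11}$$
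Both versions of (M) hold when $\varepsilon$ is small.

*Proof.* If $r\ge k$, then $w\in H^{k+1}(\gamma)$ and we apply (F3) with $j=k+1$.

If $r<k$, then $r+2\le\min\{k,m\}+1$. Outside $S_s$, apply (F3) with $j=r+2$. On $S_s$, apply it with $j=r+1$. Since $S_s\cap E\subset E_h$, (F4) gives $H^{r+1}|w|_{r+1,S_s}\lesssim\varepsilon^{1/2}\|w\|_*$. This proves (10).

Inverse inequalities give $\|\mu\|_*\lesssim\|\mu\|$. Inserting an elementwise averaged Taylor polynomial of $p$, they also give $\|p-Pp\|_*\lesssim H^{m+1}\|p\|_{m+1,\gamma}$. This proves (11).

For small $\varepsilon$, (11) implies the $\flat$ version of (M). Lemma 2 then gives $\|T_s^\sharp\mu-\mu\|\lesssim\varepsilon^\sigma\|\mu\|$, which implies the $\sharp$ version. ∎

## 4. Proof of Theorem 1

For $v\in V_h$ with mortar $\mu$, put $\ell_p(v)=(p,[T\mu])_\Gamma$. Let $\theta=\Pi_Wp-p_h$. Integration by parts and (1) give
$$a(u-u_h,v)=(\theta,\operatorname{div}v)-\ell_p(v). \tag{12}$$

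**Consistency.** We claim that
$$|\ell_p(v)|\lesssim H^{1/2}B\,\|\mu\|_\Gamma. \tag{13}$$
We use the identity
$$(w,Q_s\mu)=(w,\mu)-(w-Q_sw,\ \mu-Q_s\mu). \tag{14}$$

For $\flat$, the terms $(p,\mu)$ from the two sides cancel. Hence
$$|\ell_p(v)|\le\sum_s|(p-Q_sp,\mu-Q_s\mu)|\lesssim h^{k+1}\varepsilon^\sigma\|p\|_{k+1,\Gamma}\|\mu\|.$$
If $r\ge k$, then $\rho=\sigma$ and this suffices. If $r<k$, then (F3) and (F4) give
$$\|p-Q_sp\|_{S_s}\lesssim h^{k+1}\varepsilon^{1/2}\|p\|_{k+2,\Gamma}.$$
Splitting the integral over $S_s$ and its complement and using (10), we also get $|\ell_p(v)|\lesssim h^{k+1}\varepsilon^{r+2}\|p\|_{k+2,\Gamma}\|\mu\|$. This proves (13) for $\flat$.

For $\sharp$, put $e=p-Pp$. Since $[T\mu]\perp\Lambda$,
$$\ell_p(v)=(e,Q_1(\mu-\chi))-(e,Q_2(\mu+\chi)).$$
As $e\perp\Lambda$, identity (14), estimate (11) and Lemma 2 give
$$|\ell_p(v)|\le\omega(e)\big(\omega(\mu)+\omega(\chi)\big)\lesssim H^{m+1}\varepsilon^{2\sigma}\|p\|_{m+1,\Gamma}\|\mu\|.$$
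This proves (13) for $\sharp$.

**Proof of (4).** By (F1) and Lemma 3, $\|u-u_I\|\lesssim B$. The field $v=u_I-u_h$ is divergence-free and has mortar $P\lambda-\lambda_h$. By (12), (13) and Lemma 4,
$$\|v\|^2\lesssim a(v,v)=a(u_I-u,v)-\ell_p(v)\lesssim B\|v\|.$$
Thus $\|u-u_h\|\lesssim B$. Lemma 4 also gives $\|P\lambda-\lambda_h\|\lesssim H^{-1/2}B$, and $\|\lambda-P\lambda\|$ obeys the same bound. Testing (12) with the field in (8) gives $\|\theta\|\lesssim B$.

**Proof of (5).** Let $(z,\phi)$ be the Darcy solution with source $\theta$. Integration by parts gives
$$a(u-u_h,z)=(\phi-\Pi_W\phi,f-\Pi_Wf)+\ell_\phi(u_h).$$
Testing (12) with $z_I$ therefore yields
$$\|\theta\|^2=a(u-u_h,z_I-z)+\ell_p(z_I)+(\phi-\Pi_W\phi,f-\Pi_Wf)+\ell_\phi(u_h).$$
The trace theorem gives $\|z\cdot\nu\|_\Gamma+\|\phi\|_{1,\Gamma}\lesssim\|\theta\|$. By (F1) and Lemma 3, $\|z-z_I\|\lesssim H^{1/2}\|\theta\|$. So by (4) and (13), the first two terms are $\lesssim H^{1/2}B\|\theta\|$. The third is $\lesssim h\|f-\Pi_Wf\|\,\|\theta\|$.

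For the last term, (4) gives $\omega(\lambda_h)\lesssim\omega(\lambda)+H^{-1/2}B$. For $\flat$, (14) and (6) give
$$|\ell_\phi(u_h)|\le\omega(\phi)\,\omega(\lambda_h)\lesssim h\|\theta\|\cdot h^{-1/2}B.$$
For $\sharp$, we have $\omega(\lambda)\lesssim H^{-1/2}B^\sharp$, and Lemma 2 gives
$$|\ell_\phi(u_h)|\le\|\phi-P\phi\|\,\|[T\lambda_h]\|\lesssim H\|\theta\|\cdot H^{-1/2}B.$$
This proves (5). ∎

## 5. Proof of Theorem 2

Changing $h$ and $H$ by bounded factors changes $R$ by a bounded factor. We may therefore assume that $1/H$ is an integer and that $\varepsilon\le\varepsilon_0$. The small constant $\varepsilon_0$ is fixed last, and the constants below do not depend on it. Then (M) holds by Lemma 5.

Let $\Lambda$ be the full space of $C^r$ splines of degree $m$, with nodes $y_a$. The mortar mesh is uniform of size $H$, except for $\sharp$ with $r<k$, where it is chosen in Step 6. Take
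$$p(x,y)=(1-x^2)\big(g(y)-x\lambda(y)\big),\qquad\lambda(y)=y^{k+m+1}(1-y).$$
Here $g\in C_c^\infty(0,1)$, and on $[\frac14,\frac34]$ it equals $y^{k+1}$ for $\flat$ and $y^{m+1}$ for $\sharp$. On $\gamma$ we have $p=g$ and $u\cdot\nu=\lambda$.

Any partition of $\gamma$ into cells of length $\asymp h$ extends to a quasi-uniform rectangular mesh, so we specify only the two partitions. Side 2 will refine side 1. Then $D=Q_2-Q_1$ is an orthogonal projection acting separately on each side-1 cell.

The projection $P$ is bounded in $L^\infty$ on quasi-uniform spline meshes [10]. For $\sharp$, the function $e=g-Pg$ therefore satisfies
$$\|e\|_{L^\infty}\lesssim H^{m+1},\qquad |e^{(j)}|\lesssim H^{m+1-j}\ \text{ on mortar elements in }[\tfrac14,\tfrac34]. \tag{15}$$
The second bound is an inverse inequality, since $e$ is a polynomial on those elements.

**Step 1. The first two terms of $R$.** If $w$ is smooth and $|w^{(j+1)}|\gtrsim1$ on an interval $F$, its $L^2(F)$ distance from $\mathbb P_j$ is $\gtrsim|F|^{j+3/2}$. To see this, test with the Legendre polynomial of degree $j+1$ and use Rodrigues' formula.

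The first component of $u_h$ has degree at most $k$ in $y$ on each cell. Also $|\partial_y^{k+1}\partial_xp|\gtrsim1$ on some fixed rectangle. Hence $\|u-u_h\|\gtrsim h^{k+1}$.

For both methods, the side-2 trace of $u_h$ is $Q_2\lambda^*$ for some $\lambda^*\in\Lambda$. The function $w=\lambda-\lambda^*$ is a piecewise polynomial of bounded degree, and $\|w\|\gtrsim H^{m+1}$ by the same fact. Lemma 5, used with $r=-1$, gives $(Q_2w,w)\ge\frac12\|w\|^2$. The field $\Pi u-u_h$ is divergence-free with side-2 trace $Q_2w$. So (9), with $\delta$ small, gives
$$H^{m+3/2}\lesssim H^{1/2}\|w\|\lesssim\|\Pi u-u_h\|\lesssim\|u-u_h\|+h^{k+1}\lesssim\|u-u_h\|.$$

**Step 2. Reduction of the third term.** From now on let $w=g$ for $\flat$ and $w=e$ for $\sharp$. It suffices to find $\mu\in\Lambda$ with $\|\mu\|\lesssim1$, $N(\mu)\lesssim H^{1/2}$, and
$$(w,D\mu)\gtrsim\begin{cases}h^{k+1}\varepsilon^\rho&(\flat),\\ H^{m+1}\varepsilon^{2\sigma}&(\sharp).\end{cases} \tag{16}$$
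Indeed, (7) and Lemma 1 then give a divergence-free $v\in V_h$ with mortar $\mu$ and $\|v\|\lesssim H^{1/2}$. By (12), $\|u-u_h\|\gtrsim H^{-1/2}|\ell_p(v)|$.

For $\flat$, $\ell_p(v)=-(w,D\mu)$. For $\sharp$,
$$\ell_p(v)=-(w,D\mu)-(e,(Q_1+Q_2)\chi).$$
By (14), (11) and Lemma 2, the last term is at most $\omega(e)\omega(\chi)\lesssim H^{m+1}\varepsilon^{3\sigma}$ in modulus. It is absorbed when $\varepsilon_0$ is small.

**Step 3. The test function.** For $y_a\in[\frac13,\frac23]$, let $\beta_a$ be the derivative of the B-spline of degree $r+2$ with knots $y_a,\dots,y_{a+r+3}$. Normalize it so that
$$\beta_a(y)=H^{-r-1}(y-y_a)_+^{r+1}\qquad\text{for }y<y_{a+1},$$
where $(\cdot)_+^0$ is the Heaviside function. Then $\beta_a\in\Lambda$, it has mean zero, and $|\beta_a|\lesssim1$.

Let $A$ consist of those indices $a$ that lie in one residue class modulo $r+4$, so that $|A|\asymp H^{-1}$. Put $\mu=\sum_{a\in A}\pm\beta_a$. The supports are disjoint, so $\|\mu\|\lesssim1$. The fractional Poincaré inequality on each support gives $N(\mu)\lesssim H^{1/2}$.

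The two partitions will coincide outside intervals $U_a\subset(y_{a-1},y_{a+1})$, $a\in A$, each a union of cells. On $U_a$ we have $\mu=\pm\beta_a$. With suitable signs,
$$(w,D\mu)=\sum_{a\in A}|d_a|,\qquad d_a=(w,D\beta_a)_{U_a}.$$

**Step 4. The case $r\ge k$.** Here $\rho=\sigma=k+1$. Put $Z=H^{-k-1}$ for $\flat$ and $Z=H^{m-2k-1}$ for $\sharp$.

On $(y_a,y_{a+1})$, the function $Z^{-1}w^{(k+1)}\beta_a^{(k+1)}$ is a polynomial in $(y-y_a)/H$. Its leading coefficient is a fixed nonzero number, and its coefficients are bounded (by (15) for $\sharp$). Hence it has one sign and modulus $\gtrsim1$ on some interval $U_a$ of length $\asymp H$.

Choose the side-1 partition so that each $U_a$ is a union of cells, and bisect those cells for side 2. On such a cell $F$, with midpoint $y_F$, the operator $D$ annihilates $\mathbb P_k$. Taylor expansion gives
$$(w,D\beta_a)_F=(Dw,D\beta_a)_F=|F|^{2k+3}\Big(c_k\,w^{(k+1)}(y_F)\,\beta_a^{(k+1)}(y_F)+O(\varepsilon Z)\Big).$$
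Here $c_k>0$, because bisection strictly reduces the best-approximation error of $y^{k+1}$, so $Dy^{k+1}\ne0$. Summing gives $\sum|d_a|\gtrsim h^{2k+2}Z$, which is (16).

**Step 5. The case $r<k$.** Here $\rho=r+2$ and $2\sigma=2r+3$. Let $L$ be the monic Legendre polynomial of degree $k+1$ on $(0,1)$, and let $\vartheta$ be its largest zero. Let
$$U_a=(y_a-\vartheta h,\ y_a+(1-\vartheta)h)$$
be a single side-1 cell, and split it at $y_a$ for side 2. Since $r+1\le k$, we have $D\beta_a=(I-Q_1)\beta_a$ on $U_a$.

For $\flat$,
$$d_a=((I-Q_1)g,\beta_a)_{U_a}=h^{k+2}\varepsilon^{r+1}\int_\vartheta^1L(\xi)(\xi-\vartheta)^{r+1}\,d\xi .$$
The integral is positive, so summing over $A$ gives (16).

For $\sharp$, let $J_a$ be the jump of $(Pg)^{(r+1)}$ at $y_a$. By (15), on $U_a$ we have
$$e=q-\frac{J_a}{(r+1)!}(y-y_a)_+^{r+1}+O(h^{r+2}H^{m-r-1}),\qquad q\in\mathbb P_{r+1}\subset\mathbb P_k .$$
Scaling gives $\|D\beta_a\|_{U_a}^2=c\,h\,\varepsilon^{2r+2}$ with $c>0$. Therefore
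$$|d_a|\ge h^{r+2}\varepsilon^{r+1}\big(c'|J_a|-C\varepsilon H^{m-r}\big).$$
For small $\varepsilon_0$, this implies (16) provided that
$$\sum_{a\in A}|J_a|\gtrsim H^{m-r-1}. \tag{17}$$

**Step 6. A mortar mesh satisfying (17).** Start from the uniform mesh of size $H/M$, with $M$ an integer. In every block $[bH,(b+1)H]\subset[\frac13,\frac23]$, $b\in\mathbb N$, move the interior nodes linearly in $t\in[0,1]$ to half their initial distance from $bH$. All resulting elements have lengths in $[H/(2M),H]$.

Let $\Phi(t)=\|g-Pg\|^2$ on the mesh at time $t$. Then $\Phi(0)\le C(H/M)^{2m+2}$. At $t=1$, each block contains an element of length at least $H/2$, so $\Phi(1)\ge cH^{2m+2}$. Both constants are independent of $M$. Fix $M$ so large that $\Phi(1)-\Phi(0)\gtrsim H^{2m+2}$.

Use the truncated power basis:
$$Pg=q+\sum_a\sum_{j=r+1}^m c_{aj}\frac{(y-y_a)_+^j}{j!},\qquad q\in\mathbb P_m,\quad c_{a,r+1}=J_a.$$
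The Gram matrix and load vector depend smoothly on the nodes, so $\Phi$ is smooth. Since the coefficients minimize the error, we may differentiate with them held fixed. The terms with $j\ge r+2$ contribute nothing, because their derivatives lie in $\Lambda$ and $e\perp\Lambda$. Thus
$$\frac{\partial\Phi}{\partial y_a}=\begin{cases}e(y_a-)^2-e(y_a+)^2,&r=-1,\\[2pt] \dfrac{2J_a}{r!}\big(e,(y-y_a)_+^r\big),&r\ge0.\end{cases}$$

For $r\ge0$, write $(r+1)(y-y_a)_+^r=-\partial_z(y-z)_+^{r+1}|_{z=y_a}$. Replace $\partial_z$ by the difference formula on $y_a,\dots,y_{a+r+1}$ that is exact on $\mathbb P_{r+1}$. This produces an element of $\Lambda$. It differs from the original function only on $[y_a,y_{a+r+1}]$, and there by $O(H^r)$.

So in both cases (15) gives $|\partial\Phi/\partial y_a|\lesssim H^{m+r+2}|J_a|$. The nodes move with speed at most $H$. By the mean value theorem, for some $t$,
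$$H^{2m+2}\lesssim\Phi'(t)\lesssim H^{m+r+3}\sum_{y_a\in[1/3,2/3]}|J_a|.$$
Use this mesh, and let $A$ be the residue class with the largest sum. Then (17) holds. ∎

## 6. The corrected transfer and the proof of Theorem 3

We make the transfer preserve local moments of degree $k+1$, independently of $\Lambda$. The choice of degree $k+1$ follows [3]. Moment corrections of a projection were used for Stokes traces in [11] and [1, §7.1].

Triangulate $\gamma$ by shape-regular patches $G$ of diameter $\asymp\kappa h$, where $\kappa$ is a large constant. Let $G_s$ be the union of the side-$s$ faces contained in $G$. Define
$$T_s^\natural\mu=Q_s\mu+\sum_GQ_s(\mathbf 1_{G_s}q_G),$$
where $q_G\in\mathbb P_{k+1}$ solves
$$(Q_sq_G,Q_sq)_{G_s}=(\mu-Q_s\mu,q)_G\qquad\forall q\in\mathbb P_{k+1}. \tag{18}$$
This uses no data from the other side. For $k=0$ in two dimensions, it is one $2\times2$ system per patch.

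By (F3), (F4) on $G$, and the inverse inequality,
$$\|Q_sq\|_{G_s}^2=\|q\|_G^2-\|q\|_{G\setminus G_s}^2-\|q-Q_sq\|_{G_s}^2\ge(1-C/\kappa)\|q\|_G^2 .$$
Fix $\kappa\ge2C$. Then (18) is uniquely solvable and $\|q_G\|_G\le2\|\mu-Q_s\mu\|_G$. Consequently,
$$\|T_s^\natural\mu-\mu\|\le3\,\omega(\mu),\qquad T_s^\natural\mu-\mu\perp\mathbb P_{k+1}\ \text{ on every }G. \tag{19}$$

*Proof of Theorem 3.* Write $(T_s^\natural-Q_s)\mu=(T_s^\natural\mu-\mu)+(\mu-Q_s\mu)$. The first term has mean zero on each patch, and the second has mean zero on each face. The argument of Lemma 1(a) therefore gives (7) with $\tau=h$. Lemma 3 gives unique solvability and, with (6),
$$\|u-u_I\|\lesssim h^{k+1}\|u\|_{k+1}+(H+h)^{1/2}H^{m+1}\|\lambda\|_{m+1,\Gamma}.$$

Let $\pi$ be the patchwise $L^2$ projection onto $\mathbb P_{k+1}$. By (19) and the discrete trace inequality, every $v\in V_h$ satisfies
$$|\ell_p(v)|=|(p-\pi p,\ v_1\cdot\nu-v_2\cdot\nu)_\Gamma|\lesssim h^{k+3/2}\|p\|_{k+3/2,\Gamma}\;h^{-1/2}\|v\|.$$
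The norm of the mortar does not appear, so (M) is not needed. Testing (12) with $u_I-u_h$ bounds the velocity error. Testing with the field in (8) bounds the pressure error. ∎

Without (M), the mortar $\lambda_h$ need not be unique, but the fluxes $T_s^\natural\lambda_h$ are.

**Remark.** The original methods can fail to converge without (M). In the example of Section 5, take $k=m=0$ and uniform partitions with $M$ and $M+1$ cells on the two sides. Take a uniform mortar mesh with $M(M+1)$ cells. Then $\Lambda\supset X_1+X_2$, and $X_1\cap X_2$ consists of the constants.

- For $\sharp$, the flux $u_h\cdot\nu$ is constant on $\gamma$, while $\lambda$ is not. So $u_h\not\to u$.
- For $\flat$, every pair of traces with equal means is admissible. Testing (12) with the lifting of $(Q_1(g-\bar g),0)$, where $\bar g$ is the mean of $g$, gives $\|u-u_h\|\gtrsim1$.

On the same meshes, Theorem 3 gives $\mathcal E^\natural=O(h)$.
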